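\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumerate,mathtools,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}

\title[Finite generation without Faltings' theorem]{Finite generation of quadratic arboreal images without Faltings' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferraguti and Pagano proved that a quadratic polynomial over a global field of characteristic not $2$ is post-critically finite exactly when its arboreal image is topologically finitely generated. In this paper we give a short elementary proof of their theorem. The Mordell conjecture, together with the study of isotriviality that it requires in positive characteristic, is replaced by the pigeonhole principle and Northcott's theorem, and one argument covers all these fields. We then recover, by equally elementary means, two of their applications to abelian dynamical Galois groups.
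\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in arithmetic dynamics is that the critical orbits of a polynomial govern the Galois theory of its iterates. For quadratic polynomials over global fields, Ferraguti and Pagano \cite{FP20} showed that the finiteness of the critical orbit can be read off from the dynamical Galois group alone. Our purpose is to give a simpler proof of this fact.

We first fix the notation. Let $K$ be a field of characteristic not $2$, let $f\in K[x]$ be monic and quadratic with critical point $a$, and let $\alpha\in K$. Write $f^n$ for the $n$-th iterate of $f$ and $K_n(f,\alpha)$ for the splitting field of $f^n-\alpha$. The union of these fields is $K_\infty(f,\alpha)$, and its Galois group over $K$ is the \emph{dynamical Galois group} $G_\infty(f,\alpha)$. The \emph{post-critical orbit} is the set $\{f^n(a)\}_{n\geq1}$, and $f$ is \emph{post-critically finite} (PCF) if this set is finite. If $\alpha$ lies outside it, the roots of the polynomials $f^n-\alpha$ form a regular binary tree. The Galois action on this tree is the \emph{arboreal representation} $\rho_{f,\alpha}$, and $\im(\rho_{f,\alpha})\cong G_\infty(f,\alpha)$. Finally, put
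\[
c_{1,\alpha}\coloneqq\alpha-f(a),\qquad c_{n,\alpha}\coloneqq f^n(a)-\alpha\quad(n\geq2).
\]

\begin{theorem}[{\cite[Theorem 2.6]{FP20}}]\label{main}
Suppose that $K$ is a global field of characteristic not $2$ and that $\alpha\in K$ lies outside the post-critical orbit of the monic quadratic polynomial $f\in K[x]$. The following conditions are equivalent:
\begin{enumerate}
\item $f$ is PCF;
\item only finitely many places of $K$ ramify in $K_\infty(f,\alpha)$;
\item $\im(\rho_{f,\alpha})$ is topologically finitely generated;
\item the $c_{n,\alpha}$ span a finite dimensional $\F_2$-subspace of $K^*/K^{*2}$.
\end{enumerate}
\end{theorem}

The difficulty lies in (4)$\implies$(1). In \cite{FP20}, an infinite critical orbit satisfying (4) produces infinitely many rational points on a curve $y^2=f^n(x)-\alpha$ over a finite extension of $K$. For number fields this contradicts Faltings' theorem, a device used earlier in \cite{BJ,AP}. For function fields it contradicts Samuel's theorem, once the curve is known not to be isotrivial; to secure this, \cite{FP20} proves the quadratic case of a conjecture of Hindes. The extension to unicritical polynomials in \cite{FP23} again uses Faltings' theorem. So does the proof of (2)$\implies$(1) for rational maps in \cite{BIJ}, and its recent function field counterpart \cite{FIP} uses Samuel's theorem and non-isotriviality.

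These arguments use only that \emph{infinitely many} $c_{n,\alpha}$ become squares in a fixed finite extension. Condition (4) says that \emph{all} of them do, and this lets us work on the conic $y^2=f(x)-\alpha$. Parametrizing the conic lifts the critical orbit to a sequence of $S$-units $u_n$. At each place $v$ the number $\log|u_n|_v$ doubles at every step, up to a sign and a bounded error. By pigeonhole there is a $k$ such that, for infinitely many $n$, all the signs at steps $n$ and $n+k$ agree. For these $n$ the quotient $u_{n+k}/u_n^{2^k}$ has bounded height, so it takes one value infinitely often. This gives a functional equation for $f^k$, which visibly makes the critical orbit finite. The whole argument is the proof of Proposition \ref{key}.

The passage from a conic to units is classical, and sorting integral points by the point at infinity that they approach at each place is the idea behind Runge's method. Functional equations have been derived from arithmetic conditions on an orbit in \cite{CJS,Pak}, using Faltings' theorem. Closer to our situation, \cite{BCH} relates orbits with values in a finitely generated multiplicative group to monomial maps, in characteristic zero. We use none of these results.

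In Section \ref{sec:abelian} we apply Proposition \ref{key} to two further theorems of \cite{FP20}. The first says that $f$ is PCF whenever $G_\infty(f,\alpha)$ is abelian (Theorem \ref{abelian}), and the second lists the abelian pairs over $\Q$ (Theorem \ref{overQ}). The latter is a case of a conjecture of Andrews and Petsche \cite{AP}, for which general proofs based on equidistribution have now been given \cite{FP26,JSX}. We do not reprove the non-isotriviality theorem of \cite{FP20}, which is no longer needed for any of these statements.

\section{Finite generation and the critical orbit}\label{sec:main}

Replacing $(f,\alpha)$ by $(f(x+a)-a,\alpha-a)$ changes neither the fields $K_n(f,\alpha)$ nor the elements $c_{n,\alpha}$. We therefore assume from now on that
\[
f=x^2+c,\qquad\text{and we write } x_n\coloneqq f^n(0).
\]

On a global field we use the Weil height $h(x)=\sum_v n_v\log^+|x|_v$, where the $n_v>0$ are the usual weights and $\log^+t=\log\max\{1,t\}$. We need three textbook facts. Only the first is used for (4)$\implies$(1).
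\begin{enumerate}[(i)]
\item (Northcott) A global field has finitely many elements of height below any given bound.
\item If $S$ is a finite set of places of a global field $K$, containing the archimedean ones, then finitely many classes in $K^*/K^{*2}$ have even valuation at every $v\notin S$. This follows from the finiteness of the class group and the finite generation of the $S$-units.
\item (Burnside) A pro-$2$-group is topologically finitely generated if and only if it has finitely many open subgroups of index $2$; see \cite[I.4.2]{Serre}.
\end{enumerate}

The following properties of the tower are well known (compare \cite{Jones}).

\begin{lemma}\label{tower}
Let $K$ be any field of characteristic not $2$, let $c,\alpha\in K$ and let $n\geq1$.
\begin{enumerate}[(a)]
\item If $c_{1,\alpha},\ldots,c_{n,\alpha}$ are non-zero, then $f^n-\alpha$ is separable.
\item $K_n(f,\alpha)/K$ is a Galois $2$-extension.
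\item $c_{n,\alpha}$ is the square of a product of roots of $f^n-\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(f^n)'=2^n\prod_{j=0}^{n-1}f^j$. So a multiple root $r$ satisfies $f^j(r)=0$ for some $j<n$, and then $\alpha=f^{n-j}(0)$.

(b) Each field in the tower is normal over $K$ and is obtained from the previous one by adjoining square roots.

(c) The polynomial $f^n-\alpha$ is monic and even, so it factors over $\overline K$ as $\prod_{j=1}^{2^{n-1}}(x^2-r_j^2)$. Setting $x=0$ gives $c_{n,\alpha}=(\prod_j r_j)^2$.
\end{proof}

We now come to the statement that replaces the Mordell conjecture.

\begin{proposition}\label{key}
Let $L$ be a global field of characteristic not $2$, let $f=x^2+c\in L[x]$ and let $\beta\in L^*$. If $x_n^2-\beta^2$ is a square in $L$ for every $n\geq1$, then $f$ is PCF.
\end{proposition}

\begin{proof}
Suppose that $f$ is not PCF, so that the $x_n$ are pairwise distinct. Put
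\[
J(u)\coloneqq\frac{\beta}{2}\left(u+\frac1u\right).
\]
The equation $J(u)=x_n$ reads $u^2-(2x_n/\beta)u+1=0$. Its discriminant $4(x_n^2-\beta^2)/\beta^2$ is a square, so its roots $u_n,u_n^{-1}$ lie in $L^*$. The $u_n$ are pairwise distinct. Let $S$ be a finite set of places, containing the archimedean ones, outside which $c$ and $2/\beta$ are integral. Both roots are then integral outside $S$, so $|u_n|_v=1$ for all $v\notin S$.

Let $S_n\coloneqq\{v\in S:|u_n|_v\geq1\}$. In any block of $2^{|S|}+1$ consecutive indices, two have the same set $S_n$. Hence there is a $k$ with $1\leq k\leq2^{|S|}$ for which the set
\[
I\coloneqq\{n\geq1:S_{n+k}=S_n\}
\]
is infinite.

For $v\in S$ we have, uniformly in $x\in L$ and $u\in L^*$,
\[
\log^+|f^k(x)|_v=2^k\log^+|x|_v+O(1),\qquad
\log^+|J(u)|_v=\bigl|\log|u|_v\bigr|+O(1).
\]
Indeed, a single term dominates when $|x|_v$ is large, respectively when $|u|_v$ is large or small, and both sides are bounded in the remaining range. Since $J(u_{n+k})=f^k(J(u_n))$, it follows that
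\[
\bigl|\log|u_{n+k}|_v\bigr|=2^k\bigl|\log|u_n|_v\bigr|+O(1),
\]
with a constant independent of $n$. For $n\in I$ the two logarithms are both non-negative or both negative. Therefore $\lambda_n\coloneqq u_{n+k}/u_n^{2^k}$ satisfies $\log|\lambda_n|_v=O(1)$ for $n\in I$ and $v\in S$. As $|\lambda_n|_v=1$ for $v\notin S$, the $\lambda_n$ with $n\in I$ have bounded height.

By Northcott's theorem, some $\lambda\in L^*$ equals $\lambda_n$ for infinitely many $n$. The equality
\begin{equation}\label{semiconjugacy}
f^k(J(u))=J\bigl(\lambda u^{2^k}\bigr)
\end{equation}
then holds at infinitely many points $u=u_n$, so it is an identity of Laurent polynomials. Its left side is invariant under $u\mapsto1/u$. Comparing the two coefficients on the right gives $\lambda=\lambda^{-1}$, that is, $\lambda=\pm1$.

Now $J$ maps the fourth roots of unity in $\overline L$ onto $\{0,\beta,-\beta\}$. Evaluating \eqref{semiconjugacy} at these four points shows that $f^k$ maps $\{0,\beta,-\beta\}$ into itself. Thus the orbit of $0$ is finite, a contradiction.
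\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tower}(b) and fact (iii), condition (3) holds if and only if $K_\infty(f,\alpha)$ contains finitely many quadratic extensions of $K$.

(1)$\implies$(2) The $c_{n,\alpha}$ form a finite subset of $K^*$. So at all but finitely many places $v$, the elements $c$ and $\alpha$ are integral, while $2$ and all the $c_{n,\alpha}$ are units. By Lemma \ref{tower}(a), applied over the residue field of such a $v$, each of the monic polynomials $f^n-\alpha$ has separable reduction. Hence $v$ is unramified in every $K_n(f,\alpha)$.

(2)$\implies$(3) If $d\in K^*$ and $\sqrt d\in K_\infty(f,\alpha)$, then $d$ has even valuation at every finite place that is unramified in $K_\infty(f,\alpha)$. By fact (ii) there are finitely many such $d$ modulo squares.

(3)$\implies$(4) By Lemma \ref{tower}(c), every $\sqrt{c_{n,\alpha}}$ lies in $K_\infty(f,\alpha)$. So the $c_{n,\alpha}$ fall into finitely many square classes.

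(4)$\implies$(1) The field $L\coloneqq K(\sqrt{c_{n,\alpha}}:n\geq1)$ is finite over $K$. It contains $\beta\coloneqq\sqrt{c_{1,\alpha}}=\sqrt{\alpha-c}\neq0$, and for every $n\geq1$ the element
\[
x_n^2-\beta^2=x_n^2+c-\alpha=c_{n+1,\alpha}
\]
is a square in $L$. By Proposition \ref{key}, $f$ is PCF.
\end{proof}

\begin{remark}
Theorem \ref{main} also holds for non-monic $f$. Rescaling the variable makes $f$ monic and multiplies all the $c_{n,\alpha}$ by one constant, which does not affect (4).
\end{remark}

\section{Abelian images}\label{sec:abelian}

In this section $\alpha\in K$ is arbitrary, so the polynomials $f^n-\alpha$ may have multiple roots. We write $B\coloneqq\bigcup_{n\geq0}f^{-n}(\alpha)\subseteq\overline K$ for the backward orbit, and call $\alpha$ \emph{exceptional} if $B$ is finite. We begin with a standard observation.

\begin{lemma}\label{escape}
Let $K$ be a global field of characteristic not $2$ and let $f=x^2+c$ with $c\in K^*$. Then $B\not\subseteq K$.
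\end{lemma}

\begin{proof}
From $x^2=f(x)-c$ we get $2h(x)\leq h(f(x))+C$ for a constant $C$, so $h\leq\max\{h(\alpha),C\}$ on $B$. If $B\subseteq K$, then $B$ is finite by Northcott's theorem. Since $f^{-1}(B)\subseteq B$, every point of $B$ then has exactly one preimage, so $B=\{c\}$. But $0\in f^{-1}(c)\subseteq B$, whence $c=0$.
\end{proof}

The next proof uses the ``$1$-dimensionality principle'' of \cite{FP20,FP23}, which here takes the form of a norm computation.

\begin{theorem}[{\cite[Theorem 3.8]{FP20}}]\label{abelian}
Over a global field $K$ of characteristic not $2$, a monic quadratic polynomial $f$ is PCF as soon as $G_\infty(f,\alpha)$ is abelian for some $\alpha\in K$.
\end{theorem}

\begin{proof}
We may assume that $f=x^2+c$ with $c\neq0$. By Lemma \ref{escape} there is $\beta\in B\setminus K$ with $f(\beta)\in K$. Then $\beta^2\in K$, the field $L\coloneqq K(\beta)$ is quadratic over $K$, and some $\sigma\in G_\infty(f,\alpha)$ sends $\beta$ to $-\beta$.

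Fix $n\geq1$. By Lemma \ref{tower}(c), applied over $L$, we have $c_{n,\beta}=z^2$ with $z\in K_\infty(f,\alpha)$. An element of $G_\infty(f,\alpha)$ fixing $L$ multiplies $z$ by a sign. Since it commutes with $\sigma$, it multiplies $\sigma(z)$ by the same sign. Hence $z\sigma(z)\in L$, and
\[
x_n^2-\beta^2=c_{n,\beta}\,c_{n,-\beta}=(z\sigma(z))^2
\]
is a square in $L$. Proposition \ref{key} concludes the proof.
\end{proof}

For the classification over $\Q$ we need a consequence of Schinzel's theorem on abelian binomials \cite{Sch}. We include the known short argument, in the style of W\'ojcik and Stevenhagen.

\begin{lemma}\label{radicals}
If $w\in\overline\Q^*$ has a $2^n$-th root in $\Qab$ for every $n$, then $w$ is a root of unity.
\end{lemma}

\begin{proof}
Let $F\coloneqq\Q(w)\subseteq\Qab$. Choose an automorphism of $\Qab$ that cubes every root of unity of $2$-power order, and let $\tau$ be its $[F:\Q]$-th power. Then $\tau$ fixes $F$ and raises these roots of unity to the power $e\coloneqq3^{[F:\Q]}$.

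Take $z_n\in\Qab$ with $z_n^{2^n}=w$, and put $t_n\coloneqq z_n^e/\tau(z_n)$. Any $\sigma\in\gal(\Qab/F)$ commutes with $\tau$ and sends $z_n$ to $\zeta z_n$ with $\zeta^{2^n}=1$. Thus $\sigma(t_n)=(\zeta z_n)^e/\tau(\zeta z_n)=t_n$, and $t_n\in F$. Since $t_n^{2^n}=w^{e-1}$, the $t_n$ have bounded height, so $t_n=t_m$ for some $n<m$. Then $t_n^{2^n}=t_n^{2^m}$. Hence $t_n$ is a root of unity, and so is $w$.
\end{proof}

Two pairs $(f,\alpha)$ and $(g,\gamma)$ are \emph{$\Q$-conjugate} if $g=\ell\circ f\circ\ell^{-1}$ and $\gamma=\ell(\alpha)$ for some $\ell\in\Q[x]$ of degree $1$. Conjugate pairs have the same dynamical Galois group. In the proof below, the treatment of $x^2$ and $x^2-2$ follows \cite{AP}, and that of $x^2-1$ follows \cite{FP23}, which builds on an identity from \cite{ABCCF}. In each case Lemma \ref{radicals} takes the place of the Amoroso--Zannier height bound used there.

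\begin{theorem}[{\cite[Theorem 3.12]{FP20}}]\label{overQ}
Among pairs $(f,\alpha)$ over $\Q$ with $f$ monic quadratic and $\alpha$ non-exceptional, those with abelian $G_\infty(f,\alpha)$ are, up to $\Q$-conjugacy, exactly $(x^2,\pm1)$ and $(x^2-2,\gamma)$ with $\gamma\in\{0,\pm1,\pm2\}$.
\end{theorem}

\begin{proof}
For $f=x^2-2$ and $\alpha=w+w^{-1}$, the roots of $f^n-\alpha$ are the numbers $z+z^{-1}$ with $z^{2^n}=w$. If $\alpha\in\{0,\pm1,\pm2\}$, then $w$ is a root of unity. So these pairs, like $(x^2,\pm1)$, have $B\subseteq\Qab$.

Conversely, let $f=x^2+c$ and suppose that $B\subseteq\Qab$. By Theorem \ref{abelian}, $x_n=x_m$ for some $n>m\geq1$. This is a monic equation for $c$ over $\Z$, so $c\in\Z$. If $c\geq1$, the sequence $x_n$ is strictly increasing. If $c\leq-3$, then $|x|\geq|c|$ implies $|f(x)|\geq2|x|$, and the sequence is unbounded. Thus $c\in\{0,-1,-2\}$.

If $c=0$, then $\alpha\neq0$ because $0$ is exceptional, and Lemma \ref{radicals} gives $\alpha=\pm1$.

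If $c=-2$, write $\alpha=w+w^{-1}$ and let $z^{2^n}=w$ with $n\geq2$. Both $z+z^{-1}$ and $iz+(iz)^{-1}=i(z-z^{-1})$ lie in $B$, so $z\in\Qab$. By Lemma \ref{radicals}, $w$ is a root of unity. Hence $\alpha$ is an integer with $|\alpha|\leq2$.

Finally let $c=-1$. The set $B_0\coloneqq B\setminus\Q$ is non-empty by Lemma \ref{escape}, and it is stable under negation and under taking preimages. Since $f^2(0)=0$, each $\gamma\in B_0$ equals $c_{2,-\gamma}$, which by Lemma \ref{tower}(c) is the square of a product of elements of $B_0$. Iterating, $\gamma$ has a $2^n$-th root in $\Qab$ for every $n$, so $B_0$ consists of roots of unity. For $\gamma\in B_0$, the numbers $1+\gamma$ and $1-\gamma$ are the squares of preimages of $\gamma$ and $-\gamma$, so they are roots of unity too. Their sum is $2$, so both equal $1$. This gives $\gamma=0$, a contradiction.
\end{proof}

\end{document}
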